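\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\sx{s^{\mathrm{ex}}}
\def\ravg{\rho_{\mathrm{avg}}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\E{\mathsf{E}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\begin{document}

\title{Optimal density profiles and the limits of mobility tuning
in confined fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations show that layering can raise the excess entropy and
mobility of a confined fluid, and that flattening lowers them. We
determine how far these effects can go for hard spheres in a slit. At
low density and for every slit width, excess entropy is globally
maximized by an explicit comb of thin layers. For integer widths this
holds exactly up to a density that does not depend on the width. In the
kinetic theory of the dilute film, no profile has a self-diffusivity
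more than 5\% above that of the comb. At high density, over explicit
ranges of width, flattening multiplies the exact short-time friction
by an unbounded factor.
\end{abstract}

\maketitle

An external field can redistribute the particles of a thin fluid film
without changing its thickness, temperature, or average density. The
redistribution alters how the particles collide, and therefore how fast
they move along the film. This makes the density profile a design
variable. To use it, one needs to know which profile is best and how
much can be gained or lost by the choice.

The usual guide is excess entropy, which correlates with
self-diffusivity both in bulk~\cite{Rosenfeld} and in
pores~\cite{Mittal}. Goel, Krekelberg, Errington, and
Truskett~\cite{Goel08} used an approximate hard-sphere functional to
construct strongly layered profiles of high excess entropy. In their
simulations, these films were up to an order of magnitude more mobile
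than films with flat profiles. They did not identify a maximum of either
quantity. They also suggested that flattening might effectively
supercool a film. Later work compared other static
predictors~\cite{Goel09}, applied the same design rule to
tracers~\cite{Carmer}, connected layering to reentrant glass
transitions~\cite{Lang}, and obtained flattening potentials from
fundamental measure theory~\cite{Janek}. Analytical results include a
thin-slit expansion of the free energy~\cite{Franosch}, an
entropy-diffusivity inequality that takes a relaxation time as
input~\cite{Sorkin}, and the kinetic theory of self-diffusion between
plain hard walls~\cite{Mayo}. To our knowledge, none of this work
solves the optimization over all profiles.

Three questions therefore remain. Which profile has the highest excess
entropy? Could some other profile be much more mobile? And is there a
limit to the slowing caused by flattening? Here we answer the first two
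at low density and the third at high density. The statements about
entropy and short-time friction are exact. Those about the long-time
diffusivity are made within Enskog kinetic theory, which reduces to
Boltzmann theory in the dilute limit. All proofs are in the Appendix.

We consider hard spheres with Newtonian dynamics between smooth walls a
distance $H>1$ apart. The diameter, the mass, $k_{\mathrm B}$, and $T$
are set to one. Particle centers lie in $0\le z\le L$, where $L=H-1$,
and feel an arbitrary potential $\phi(z)$. Infinitely thin layers are
admitted as limits of narrow wells. The number of particles per unit
area is $n=\int\rho\,dz=H\ravg$. The excess entropy per particle $\sx$
is measured from an ideal gas with the same $\rho(z)$, as in
Ref.~\cite{Goel08}. Two spheres whose heights differ by $u$ exclude each
other from a lateral area $\pi K(u)$, where
\begin{equation}
K(u)=\max(1-u^2,0).
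\end{equation}

Let $\theta=H-\lfloor H\rfloor$ be the fractional part of the width. By
a ``comb'' we mean a profile of $\lceil H\rceil$ infinitely thin layers,
the first at $z=0$ and the last at $z=L$. Neighboring layers are one
diameter apart, except that for $\theta>0$ a single pair, located
anywhere, has spacing $\theta$. We also define an effective number of
layers,
\begin{equation}
\cN(H)=\lfloor H\rfloor+\frac{\theta^2}{2-\theta^2}.
\label{eq:N}
\end{equation}

Our first result identifies the entropy maximum. \emph{For every $H$
there is an $n_0(H)>0$ such that, for $n<n_0$, the maximum of $\sx$ over
all profiles is attained by a comb.} Its value is
\begin{equation}
\sx_{\max}=-\frac{\pi n}{2\cN(H)}+O(n^2).
\label{eq:smax}
\end{equation}
To leading order, each isolated layer holds a fraction $1/\cN$ of the
particles, and each member of the close pair holds
$1/[(2-\theta^2)\cN]$. Many-body correlations neither move nor broaden
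the layers. For integer widths the maximum is known to all orders in
density. \emph{If $H$ is an integer and $\ravg\le0.04$, then}
\begin{equation}
\sx_{\max}=\sx_{\mathrm{2D}}(\ravg),
\label{eq:exact}
\end{equation}
where the right side is the excess entropy per particle of hard disks
at number density $\ravg$. Equally populated layers attain this value.

The reason is that $K$ is concave over its whole range. If all heights
are rounded up or down at a common random threshold, every mean
separation is preserved, while the mean excluded area falls. The proof
shows that this gain outweighs the accompanying change in correlations.
One feature of the solution persists at all densities: no bounded
potential maximizes $\sx$.

We next connect entropy to motion along the film. Let $g(z,z')$ be the
pair correlation function at contact, and let $\langle\cdots\rangle$
denote an equilibrium average over particles. The local friction
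coefficient is
\begin{equation}
\gamma(z)=2\sqrt\pi\int K(z-z')\,g(z,z')\,\rho(z')\,dz'.
\label{eq:gamma}
\end{equation}
Its average is the exact initial decay rate of
$\langle v_x(t)v_x(0)\rangle$. For any profile and density,
\begin{equation}
\langle\gamma\rangle=\frac{4}{\sqrt\pi}\Big(\frac Pn-1\Big)
=-\frac{4n}{\sqrt\pi}\,\frac{\partial\sx}{\partial n},
\label{eq:identity}
\end{equation}
where $P$ is the lateral pressure integrated across the film and the
derivative is taken at fixed shape $\rho(z)/n$. This is the
inhomogeneous form of a familiar bulk relation~\cite{Hansen}.

The lateral self-diffusivity $D$ of the Enskog--Lorentz equation,
without any Sonine or gradient truncation, obeys at every density
\begin{equation}
\frac{\langle h\rangle^2}{\langle h^2\gamma\rangle}
\le D\le\kappa\,\langle\gamma^{-1}\rangle .
\label{eq:bounds}
\end{equation}
Here $\kappa\simeq1.047$ is a universal constant, and $h(z)>0$ solves
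\begin{equation}
(\ln h)'=\pi\int uK(u)\,g(z,z+u)\,\rho(z+u)\,du.
\label{eq:h}
\end{equation}

Equations~(\ref{eq:identity}) and (\ref{eq:bounds}) expose a difficulty.
Entropy measures the mean friction, whereas diffusion can be governed by
the mean inverse friction, which favors sparsely populated regions.
Our second result is that the two nevertheless share an optimum.
\emph{At fixed $H$, every profile satisfies}
\begin{equation}
\frac{\sqrt\pi}{4|\sx|}\le D\le
\frac{\kappa\sqrt\pi}{4|\sx_{\max}|}
=\frac{\kappa\,\cN(H)}{2\sqrt\pi\,n},
\label{eq:Dmax}
\end{equation}
\emph{up to factors $1+O(n)$ that are uniform over profiles.} For the
optimal comb, the two sides differ only by $\kappa$. Maximizing the
excess entropy of a dilute film thus maximizes its diffusivity to within
5\%, among all external potentials. This proves the design rule of
Ref.~\cite{Goel08} in that regime. The step from the mean to the inverse
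mean is an instance of the maximum diversity theorem of Leinster,
Meckes, and Roff~\cite{Leinster}.

The gain is substantial even as $n\to0$, where the natural profile
($\phi=0$) becomes flat. For $H=4$, the comb raises $D$ by a factor of
at least $1.42$, and no potential raises it by more than $1.64$.

Although excess entropy locates the optimum, it does not determine $D$.
Since $|\sx|\le\pi n/2$ to leading order, Eq.~(\ref{eq:Dmax}) gives
\begin{equation}
1\le\frac{4}{\sqrt\pi}\,D\,|\sx|\le\kappa\,\cN(H)
\qquad(n\to0).
\label{eq:range}
\end{equation}
For $H\ge2$, both ends are sharp to within the factor $\kappa$. The
optimal comb lies at the lower end. A comb with nearly all of its
particles in one isolated layer lies at the upper end, because the few
particles in the other layers have long free paths. Entropy scaling
therefore gives a floor for $D$, which tuned profiles can exceed by a
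factor of about $H$.

Our third result concerns flattening. The flat profile $\rho=n/L$ can be
produced by a bounded potential at all densities below a jamming value
$n_J(H)$, and on approach to it
\begin{equation}
P_{\mathrm{flat}}\ge\frac1{16}\ln\frac{1}{9(n_J-n)} .
\label{eq:Pflat}
\end{equation}
Moreover, for $L\ge\sqrt2$,
\begin{equation}
n_J\le\frac{15\sqrt2}{4\pi}\,L<1.6881\,L .
\label{eq:nJ}
\end{equation}
Whenever a stack of triangular or square layers denser than this fits
in the slit, the natural film has finite pressure at $n_J$.
Equation~(\ref{eq:identity}) then gives
\begin{equation}
\frac{\langle\gamma\rangle_{\mathrm{flat}}}
{\langle\gamma\rangle_{\mathrm{natural}}}\to\infty
\qquad\text{as } n\uparrow n_J,
\label{eq:ratio}
\end{equation}
with both films at the same $H$ and $\ravg$. \emph{This holds, in
particular, for all $H$ in $[2.42,3.05]$, $[3.13,3.36]$, and
$[3.45,3.73]$.} The last interval contains the film of
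Ref.~\cite{Goel08}, which has $H\simeq3.57$ if its soft walls are
replaced by hard ones where the wall energy equals $k_{\mathrm B}T$. The
contrast in friction is thus not limited to an order of magnitude.
Flattening alone can jam a film at a density where it would otherwise
have room to move.

Several questions are left open. The constant $0.04$ is a sufficient
value, well below liquid densities. Some restriction is needed, since an
integer comb cannot exist above $\ravg=2/\sqrt3$, but we have not found
where it ceases to be optimal. Enskog theory omits caging and
hydrodynamic long-time tails~\cite{Hansen}. For this reason we state
Eq.~(\ref{eq:ratio}) for the exact friction, and it does not establish a
glass transition. We have not treated viscosity. Simulations with narrow
wells could test Eq.~(\ref{eq:Dmax}) without adjustable parameters and
follow the comb into the dense fluid.

\renewcommand{\theequation}{A-\arabic{equation}}
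\setcounter{equation}{0}
\begin{center}
{\bf APPENDIX}
\end{center}

\section*{Insertion probabilities and excess entropy}

We use the grand ensemble in a laterally periodic square box of area
$A$. All bounds are uniform in large $A$. As usual, the thermodynamic
and virial pressures are identified as $A\to\infty$. The local activity
$a(z)\propto e^{-\phi(z)}$ may be any finite measure. Write $\Xi$ for
the partition function, $P=A^{-1}\ln\Xi$, and $p(z)$ for the probability
that a test sphere fits at height $z$. The potential distribution
theorem~\cite{Widom} gives $\rho=ap$. For two nonoverlapping positions
it gives $g=p_2/(pp')$, where $p_2$ is the probability that both test
spheres fit. With $w=-\ln p$, the excess free energy per area is
\begin{equation}
F=-n\sx=n+\int\rho w\,dz-P,\qquad\frac{\delta F}{\delta\rho}=w.
\label{eq:F}
\end{equation}

The quantities $\Xi$, $p$, $n$, and $F$ are continuous under weak limits
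of $a$. It therefore suffices to bound $F$ for finitely many thin
layers, with heights $z_i$ and areal densities $\rho_i$. Their
occupation numbers form a finite exponential family~\cite{BN}. Hence the
positive $\rho_i$ realized by finite activities fill the interior of a
polytope, which is closed under lowering any $\rho_i$. The function $F$
extends continuously to its boundary. From any boundary point with all
$\rho_i>0$, $F$ decreases inward with infinite slope.

Let $X$ be the number of spheres that overlap a test sphere at height
$z$. Its mean is $\varepsilon(z)=\pi U(z)$, where
\[
U(z)=\int K(z-z')\rho(z')\,dz'\le n .
\]
Thus $p\ge1-\varepsilon$. Any set of layers with all $\varepsilon_i<1$
is realizable, because $a_i\le\rho_i/(1-\varepsilon_i)$ stays bounded as
the densities are scaled up from zero. Also,
$p+p'-1\le p_2\le\min(p,p')$. If $\varepsilon\le\bar\varepsilon<1/2$ at
both heights, it follows that
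\begin{equation}
g_-\equiv\frac{1-2\bar\varepsilon}{(1-\bar\varepsilon)^2}\le g\le
\frac1{1-\bar\varepsilon}\equiv g_+ .
\label{eq:g}
\end{equation}
At small $n$ we may take $\bar\varepsilon=\pi n$, so that $g=1+O(n)$.
Inclusion-exclusion gives
$1-p\ge\varepsilon-g_+\varepsilon^2/2$. Integrating $w$ up from zero
density, we obtain, uniformly over profiles,
\begin{equation}
w=\pi U+O(n^2),\qquad F=\frac\pi2B[\rho]+O(n^3),
\label{eq:virial}
\end{equation}
where $B[\rho]=\int\rho U\,dz$.

Displacing the test sphere gives the force balance
\begin{equation}
(\ln p)'=-2\pi\int_{-1}^{1}u\,g(z,z+u)\,\rho(z+u)\,du .
\label{eq:ybg}
\end{equation}
For a bounded potential, $\rho>0$ throughout the slit, so a maximum of
$\sx$ at fixed $n$ would require constant $p$. But in any finite box,
Eq.~(\ref{eq:ybg}) is strictly negative at $z=0$, where only $u>0$
contributes. No bounded potential is therefore optimal.

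\section*{Optimal profile of the dilute film}

We use threshold rounding, a device from combinatorial
optimization~\cite{Bertsimas}. Let
$\Lambda=\mathbb Z\cup(\mathbb Z+\theta)$. Choose $(b,\ell)$ to be
$(\theta,1-\theta)$ or, if $\theta>0$, $(0,\theta)$. Let $x(z)$ be the
fractional part of $z-b$ when that is less than $\ell$, and zero
otherwise. Draw one threshold $\zeta$ uniformly from $(0,\ell)$ and set
\[
\psi(z)=z-x(z)+\ell\,\mathbf 1[x(z)>\zeta].
\]
This map is nondecreasing, fixes $\Lambda$, and obeys
$\psi(z+1)=\psi(z)+1$. It therefore maps $[0,L]$ into itself, and
separations of at least one remain so. A separation $0\le u<1$ becomes
$u'\in[0,1]$. Put $d=|x(z)-x(z')|$. Up to an overall sign, $u'-u$ equals
$\ell-d$ with probability $d/\ell$ and $-d$ otherwise. With a bar
denoting the average over $\zeta$, we have $\overline{u'}=u$ and
\begin{equation}
\overline{\Delta K}=-V,\qquad V=d(\ell-d),
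\label{eq:round}
\end{equation}
where $\Delta K=K(u')-K(u)$. We set $V=0$ for $u\ge1$.

Now maximize $J[\rho]=2\int\rho\,dz-B[\rho]$ over nonnegative measures on
$[0,L]$. Optimizing the overall scale shows that $\max J=\max n^2/B$. A
maximizer exists because $B$ is continuous and positive on the weakly
compact set of probability measures. Rounding cannot increase its $J$.
Thus $V$, which is continuous for $u<1$, vanishes for every pair of
points in its support and both choices of $(b,\ell)$. Consequently, a
support point outside $\Lambda$ has no other support point at distance
less than one.

For $\theta>0$, three consecutive points of $\Lambda$ cannot all be
occupied. Indeed, with $K_1=K(\theta)$ and $K_2=K(1-\theta)$, the matrix
of $B$ on these points has determinant
\begin{equation}
1-K_1^2-K_2^2=-2\theta^2(1-\theta)^2<0 ,
\label{eq:det}
\end{equation}
so some change of the three weights would increase $J$.

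The support thus consists of $k$ noninteracting blocks. Block $j$ is a
single layer, of width $y_j=0$, or a pair, of width $0<y_j<1$. They fit
in the slit only if $k+\sum_jy_j\le H$. A single layer contributes at
most $1$ to $J$, at weight $1$. A pair contributes at most
$2/(2-y_j^2)$, at equal weights $1/(2-y_j^2)$. Both values equal
$\cN(1+y_j)$.

The function $y^2/(2-y^2)$ is strictly convex and rises from $0$ to $1$
on $[0,1]$. Moving two nonzero widths apart at fixed sum, until one
reaches $0$ or $1$, strictly increases their total contribution. Hence
\[
J\le\sum_j\cN(1+y_j)\le\cN\Big(k+\sum_jy_j\Big)\le\cN(H).
\]
Equality requires at most one pair and no spare room, which describes a
comb. We conclude that
\begin{equation}
B[\rho]\ge n^2/\cN(H),
\label{eq:B}
\end{equation}
with equality exactly for combs with the populations given in the text.
Together with Eq.~(\ref{eq:virial}), this proves Eq.~(\ref{eq:smax}).

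The same constant bounds the inverse mean~\cite{Leinster}. Put
$\tilde\rho=\rho/U$. The inequality $2/(UU')\le U^{-2}+U'^{-2}$ gives
$B[\tilde\rho]\le\int\tilde\rho\,dz$, and so
\begin{equation}
\int\frac{\rho}{U}\,dz\le J[\tilde\rho]\le\cN(H).
\label{eq:inverse}
\end{equation}

\section*{Optimality of the comb at finite density}

Move the layers along $z_i(t)=(1-t)z_i+t\psi(z_i)$, $0\le t\le1$, at
fixed $\rho_i$. They form a mixture of disks with excluded areas
$\pi K_{ij}$, where $K_{ij}=K(z_i-z_j)$. Changes of activity drop out of
Eq.~(\ref{eq:F}), and differentiating the hard-core constraints in $\Xi$
gives
\[
\frac{dF}{dt}=\frac\pi2\sum_{ij}\rho_i\rho_j\,g_{ij}\frac{dK_{ij}}{dt}.
\]
Each $K_{ij}$ is monotone in $t$. Suppose that Eq.~(\ref{eq:g}) holds
along all paths. Using $g_+$ for the increases, $g_-$ for the decreases,
and Eq.~(\ref{eq:round}), we find
\begin{equation}
\overline{\Delta F}\le\frac\pi2\sum_{ij}\rho_i\rho_j
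\Big[(g_+-g_-)\overline{(\Delta K_{ij})_+}-g_-V_{ij}\Big],
\label{eq:dF}
\end{equation}
where $(\cdot)_+$ is the positive part.

For general $H$, we have
$\overline{(\Delta K)_+}\le2\overline{(u-u')_+}=2V/\ell$. Since
$g_+-g_-=O(n)$, Eq.~(\ref{eq:dF}) is nonpositive at small $n$. Rounding
with each $(b,\ell)$ in turn shows that $F$ is minimized by a profile
supported on $\Lambda$. By Eqs.~(\ref{eq:virial}) and (\ref{eq:B}), the
normalized weights of this profile approach those of an optimal comb as
$n\to0$. For $\theta=0$ there are no other sites. For $\theta>0$, the
comb's $U$ at each of its empty sites in $\Lambda\cap[0,L]$ exceeds the
common value on its layers by a factor of at least
\[
K_1+\frac{K_2}{1+K_1}>1,
\]
where we used Eq.~(\ref{eq:det}). At small $n$, the minimizer thus has
strictly larger $w$ at these sites. They must be empty, since otherwise
a transfer of particles would lower $F$. The minimizer is a comb.

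For integer $H$ we need an estimate that does not involve the total
$n$. Let $p_*$ be the insertion probability of hard disks at density
$\ravg\le0.04$. Then $q=1-p_*\le\pi\ravg<0.1257$. Fix any finite set of
heights, and minimize
\[
G=F+n\ln p_*
\]
over all populations, with $n$ free. By the infinite-slope property, the
minimizer has finite activities. It therefore has $p_i=p_*$ on every
occupied layer. This implies $g\le1/p_*$, so the mean of $X^2$ is at most
$\varepsilon_i+\varepsilon_i^2/p_*$. The Cauchy--Schwarz inequality then
gives $q\ge\varepsilon_i/(1+\varepsilon_i/p_*)$, or
\begin{equation}
\varepsilon_i\le\varepsilon_0\equiv\frac{q(1-q)}{1-2q}<0.147 .
\label{eq:eps0}
\end{equation}

Now round the occupied layers of this minimizer, with $\ell=1$. The
value of $K_{ij}$ can grow only if layers $i$ and $j$ are sent to the
same integer, and then by at most $(z_j-z_i)^2$. Let $z_-$ and $z_+$ be
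the extreme initial heights in the group sent to $\psi(z_i)$. Put
$c_\pm=|z_\pm-z_i|$, so that $c_-+c_+<1$. On $[z_-,z_+]$,
\[
(z-z_i)^2\le c_-^2K(z-z_-)+c_+^2K(z-z_+),
\]
because this holds at both ends, the left side is convex, and the right
side is concave. Summing with weights $\pi\rho_j$ shows that
$\varepsilon_i$ grows by at most
$(c_-^2+c_+^2)\varepsilon_0\le\varepsilon_0$. We may therefore take
$\bar\varepsilon=2\varepsilon_0<1/3$ on every path, which gives
$g_+<2g_-$. For $\ell=1$, we have $u'\in\{0,1\}$, $V=u(1-u)$, and
$\overline{(\Delta K)_+}=(1-u)u^2\le V$. Equation~(\ref{eq:dF}) is again
nonpositive.

The rounded film consists of at most $H$ independent hard-disk layers.
Since $\min G_{\mathrm{2D}}\le0$, every profile obeys
\begin{equation}
G[\rho]\ge H\min G_{\mathrm{2D}} .
\label{eq:G}
\end{equation}
It remains to show that $G_{\mathrm{2D}}$ is minimized at density
$\ravg$. Its slope at zero is $\ln p_*<0$, so a minimizer has $p=p_*$.
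By Eq.~(\ref{eq:eps0}), every disk fluid with $p=p_*$ has
$\tau\equiv\pi a\le\varepsilon_0/p_*<0.168$. The Mayer series is
$p=1-\tau+\sum_{k\ge3}C_k\tau^{k-1}$, and the tree-graph bound for
repulsive interactions~\cite{Penrose} states that
$|C_k|\le k^{k-1}/k!$. Stirling's inequality gives
$(k-1)|C_k|\le0.154\,e^k$. For $\tau\le0.168$, therefore,
\[
\frac{dp}{d\tau}\le-1+\frac{0.154\,e^3\tau}{1-e\tau}<0 .
\]
Only one disk fluid has $p=p_*$, namely that of density $\ravg$. At
$n=H\ravg$, Eq.~(\ref{eq:G}) now reads
$F[\rho]\ge HF_{\mathrm{2D}}(\ravg)$. The equally populated comb gives
equality, which proves Eq.~(\ref{eq:exact}).

\section*{Bounds on the self-diffusivity}

Let $\be$ be the unit vector from a tagged sphere to its collision
partner. Put $u=e_z$ and $c(z,\be)=\rho(z+u)g(z,z+u)$. The surface
element is $du\,d\varphi$, and $\int e_x^2\,d\varphi=\pi K(u)$. A
collision replaces $\xi=\bv\cdot\be$ by the partner's component $\eta$,
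a standard Gaussian variable. Write $\Delta f$ for the resulting change
of a function $f(z,\bv)$, and $\E$ for Gaussian averages. The
tagged-particle form of the revised Enskog equation~\cite{Enskog} has
the generator
\[
\cL f=v_z\partial_zf-\phi'\partial_{v_z}f
+\int d\be\,c\,\E_\eta[(\xi-\eta)_+\Delta f],
\]
with specular reflection at hard boundaries. By Eq.~(\ref{eq:ybg}), the
product of $\rho(z)$ and the Maxwellian is stationary. Using
$\langle\cL f^2\rangle=0$ and symmetrizing in $\xi$ and $\eta$ gives
\begin{equation}
\cE(f)\equiv-\langle f\cL f\rangle
=\frac14\Big\langle\int d\be\,c\,
\E_\eta\big[|\xi-\eta|(\Delta f)^2\big]\Big\rangle .
\label{eq:dirichlet}
\end{equation}
Since $\E|\xi-\eta|^3=8/\sqrt\pi$, we have
$\cE(hv_x)=\langle h^2\gamma\rangle$ for any $h(z)$.

At $t=0^+$, colliding pairs have exactly their equilibrium distribution.
The true initial decay rate is therefore
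$\cE(v_x)=\langle\gamma\rangle$. The lateral virial theorem reads
$P-n=(\pi/2)\iint Kg\rho\rho'\,dz\,dz'$, while Eq.~(\ref{eq:F}) gives
$P-n=n\,\partial_nF-F$ at fixed shape. These two relations prove
Eq.~(\ref{eq:identity}).

The Green--Kubo formula gives $D=\lim_{\omega\downarrow0}D_\omega$,
where $(\omega-\cL)f=v_x$ and
\[
D_\omega=\langle v_xf\rangle=\omega\langle f^2\rangle+\cE(f).
\]
We bound this by standard Dirichlet-form methods~\cite{KLO}. Split the
collision rate as $(\xi-\eta)_+=|\xi-\eta|/2+(\xi-\eta)/2$. The first
term defines a symmetric operator that accounts for all of
Eq.~(\ref{eq:dirichlet}), so the rest of $\cL$ is antisymmetric. Acting
on $h(z)v_x$, that rest gives
\[
v_xv_z\Big[h'-h\int d\be\,c\,e_x^2e_z\Big],
\]
which vanishes for the $h$ of Eq.~(\ref{eq:h}). Hence
$\langle h\rangle=\omega\langle fhv_x\rangle+\cE(f,hv_x)$, where
$\cE(\cdot,\cdot)$ is the symmetric bilinear form. The Cauchy--Schwarz
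inequality gives
$\langle h\rangle^2\le D_\omega\langle h^2(\omega+\gamma)\rangle$, which
is the lower bound in Eq.~(\ref{eq:bounds}).

For the upper bound, consider first the hard-rod operator
\[
Tf(\xi)=\E_\eta\big[|\xi-\eta|\,(f(\xi)-f(\eta))\big],
\]
which can be reduced to a differential operator~\cite{Resibois}. Let
\[
\nu(\xi)=\E_\eta|\xi-\eta|
=\sqrt{2/\pi}\,e^{-\xi^2/2}+\xi\,\mathrm{erf}(\xi/\sqrt2).
\]
Two differentiations give $(Tf)''=(\nu^2f')'/\nu$. For
$f_0(\xi)=\int_0^\xi\nu^{-2}$, the function $Tf_0$ is thus linear and
odd. At large $\xi$ it equals $I\xi-1+\E[\eta f_0(\eta)]+o(1)$, where
$I=f_0(\infty)$. Hence $Tf_0=I\xi$ and $\E[\xi f_0]=1$. The
Cauchy--Schwarz inequality for the nonnegative operator $T$, applied to
$f$ and $f_0$, now yields
\begin{equation}
\E\big[|\xi-\eta|(\Delta f)^2\big]=2\E[fTf]\ge2I\,(\E[\xi f])^2 .
\label{eq:rod}
\end{equation}

Apply this along each direction $\be$ in Eq.~(\ref{eq:dirichlet}), and
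average over the other two velocity components using Jensen's
inequality. With $\mathbf j(z)=\E[\bv f]$, the result is
\[
\cE(f)\ge\frac I2\Big\langle\int d\be\,c\,(\mathbf j\cdot\be)^2\Big\rangle
\ge\frac{\langle\gamma j_x^2\rangle}{\kappa},
\quad\kappa=\frac4{\sqrt\pi I}.
\]
The cross terms vanish on integration over $\varphi$. Therefore
\[
D_\omega^2=\langle j_x\rangle^2
\le\langle\gamma^{-1}\rangle\langle\gamma j_x^2\rangle
\le\kappa\langle\gamma^{-1}\rangle D_\omega ,
\]
which is the upper bound. At $\xi=0,\frac12,\dots,3$, the values of
$\nu^{-2}$ are $1.571$, $1.247$, $0.735$, $0.412$, $0.246$, $0.159$, and
$0.111$. Beyond this, $\nu=\xi$ to the same accuracy. The trapezoidal
rule gives $I\simeq2.154$ and $\kappa\simeq1.047$.

At low density, $\gamma=2\sqrt\pi\,U[1+O(n)]$ by Eq.~(\ref{eq:g}), and
$\ln h$ varies across the film by at most $\pi g_+n/2$.
Equations~(\ref{eq:bounds}) and (\ref{eq:inverse}) then give, up to
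factors $1+O(n)$,
\begin{equation}
\frac{n^2}{B}\le2\sqrt\pi\,nD\le\kappa\int\frac\rho U\,dz\le\kappa\cN(H).
\label{eq:dilute}
\end{equation}
With Eq.~(\ref{eq:virial}), this proves Eq.~(\ref{eq:Dmax}). For a flat
film with $H=4$, direct integration gives $n^2/B=18/7$ and
$\int\rho/U\,dz=7/4+(4/3)\ln2$. Comparison with $\cN=4$ gives the
factors $1.42$ and $1.64$.

Finally, realize a comb as a set of narrow slots with impenetrable
sides. Give its blocks arbitrary positive populations, split equally
within the pair. Apply the lower bound in Eq.~(\ref{eq:bounds}) to each
slot and let the slot widths vanish. Block $j$ then contributes at least
$\cN(1+y_j)/g_+$ to $2\sqrt\pi\,nD$, whatever its population. As one
isolated layer takes nearly all the particles, $B/n^2\to1$, while the
sum of these bounds stays at $\cN(H)/g_+$. This proves the sharpness of
the upper end of Eq.~(\ref{eq:range}).

\section*{Jamming of the flat profile}

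Let $\Phi$ be minus the configurational entropy per area of an arbitrary
ensemble of nonoverlapping spheres. Define $n_J$ as the supremum of
densities at which flat ensembles exist with $\Phi$ bounded as
$A\to\infty$. We take the side of the box to be a multiple of 12.

First, finite pressure implies holes. Let $Q$ be a $3\times3$ column
spanning the film, and let $Q^c$ be its complement. Dropping the
interactions between them gives $\Xi\le\Xi_Q\Xi_{Q^c}$. The box also
holds $A/16$ copies of $Q$ separated by corridors of unit width, so
$\Xi\ge\Xi_Q^{A/16}$. For every potential, therefore,
\begin{equation}
\mathrm{Prob}(Q\text{ is empty})=\Xi_{Q^c}/\Xi\ge e^{-16P}.
\label{eq:hole}
\end{equation}
In particular, $p(z)\ge e^{-16P}$.

Second, a flattening potential exists for $n<n_J$. (See
Ref.~\cite{Chayes} for the general inverse problem.) Take a flat
ensemble of density $(1+\delta)n$, $\delta>0$, with bounded
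$\Phi=\Phi'$. Divide $[0,L]$ into equal bins. Equal bin populations of
total density $n$ lie in the interior of the corresponding polytope, so
some activity that is constant on each bin produces them. This state has
$P=\int\rho\ln a\,dz-\Phi$. The Gibbs variational principle gives
$P\ge(1+\delta)\int\rho\ln a\,dz-\Phi'$. Applied at $a=1$, it also gives
$\Phi\ge-L$. Together these imply
\begin{equation}
P\le[\Phi'+(1+\delta)L]/\delta .
\label{eq:Pbound}
\end{equation}
Thus $n/L\le a\le(n/L)e^{16P}$, with $P$ bounded independently of the
number of bins. A weak limit of these activities as the bins shrink
produces the flat profile.

Third, tile this equilibrium film with $A/9$ columns $Q$. In each empty
column add one sphere, placed uniformly in the central unit square and
uniformly in $z$. No overlap is created, and the profile stays flat. By
Eq.~(\ref{eq:hole}), the density rises by at least $e^{-16P}/9$. Each
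new configuration arises in at most $2^{A/9}$ ways, so $\Phi$ rises by at
most $(\ln2+|\ln L|)/9$. The definition of $n_J$ then requires
$n+e^{-16P}/9\le n_J$, which is Eq.~(\ref{eq:Pflat}).

To bound $n_J$ we use Blichfeldt's inequality~\cite{Blichfeldt}. If $k$
centers lie at distances $r_i$ from a point, then
\[
k\sum_ir_i^2\ge\sum_{i<j}r_{ij}^2\ge k(k-1)/2.
\]
Applying this to the centers with $r_i^2<1/2$ gives
$\sum_i(1-2r_i^2)_+\le1$. We average the point over the midplane. For a
flat profile with $L\ge\sqrt2$, this gives
\[
1\ge\frac nL\,\frac\pi4\int_{-1/\sqrt2}^{1/\sqrt2}(1-2y^2)^2\,dy
=\frac{4\pi}{15\sqrt2}\,\frac nL ,
\]
which is Eq.~(\ref{eq:nJ}).

A stack of $k$ close-packed triangular layers has $n=2k/\sqrt3$ and fits
if $L\ge(k-1)\sqrt{2/3}$. A stack of $k$ square layers has $n=k$ and
fits if $L\ge(k-1)/\sqrt2$. Suppose that such a stack is denser than the
bound~(\ref{eq:nJ}). A slight lateral dilation gives each sphere a cell
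of positive volume, and hence an ensemble with bounded $\Phi'$ at a
density above $n_J$. Equation~(\ref{eq:Pbound}), derived with a single
bin, then bounds the pressure of the natural film uniformly for
$n\le n_J$. This proves Eq.~(\ref{eq:ratio}). The first interval of $H$
in the text is covered by three square or three triangular layers, the
second by four square layers, and the third by four triangular layers.

\begin{thebibliography}{99}
\bibitem{Rosenfeld} Y. Rosenfeld, Phys. Rev. A {\bf 15}, 2545 (1977);
J. Phys.: Condens. Matter {\bf 11}, 5415 (1999).
\bibitem{Mittal} J. Mittal, J. R. Errington, and T. M. Truskett, Phys.
Rev. Lett. {\bf 96}, 177804 (2006); J. Chem. Phys. {\bf 126}, 244708
(2007).
\bibitem{Goel08} G. Goel, W. P. Krekelberg, J. R. Errington, and
T. M. Truskett, Phys. Rev. Lett. {\bf 100}, 106001 (2008).
\bibitem{Goel09} G. Goel {\em et al.}, J. Stat. Mech. (2009) P04006.
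\bibitem{Carmer} J. Carmer {\em et al.}, Soft Matter {\bf 8}, 4083
(2012).
\bibitem{Lang} S. Lang {\em et al.}, Phys. Rev. Lett. {\bf 105}, 125701
(2010); S. Mandal {\em et al.}, Nat. Commun. {\bf 5}, 4435 (2014).
\bibitem{Janek} J. Janek and A. Malijevsk\'y, arXiv:2607.04863.
\bibitem{Franosch} T. Franosch, S. Lang, and R. Schilling, Phys. Rev.
Lett. {\bf 109}, 240601 (2012).
\bibitem{Sorkin} B. Sorkin, H. Diamant, and G. Ariel, Phys. Rev. Lett.
{\bf 131}, 147101 (2023).
\bibitem{Mayo} J. J. Brey, M. I. Garc\'ia de Soria, and P. Maynar,
arXiv:1912.09067; M. Mayo, M. I. Garc\'ia de Soria, P. Maynar, and
J. J. Brey, arXiv:2510.20357.
\bibitem{Hansen} J.-P. Hansen and I. R. McDonald, {\em Theory of Simple
Liquids}, 4th ed. (Academic, Oxford, 2013).
\bibitem{Leinster} T. Leinster and M. W. Meckes, Entropy {\bf 18}, 88
(2016); T. Leinster and E. Roff, arXiv:1908.11184. In their terminology,
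$n^2/B$ and $\int\rho/U\,dz$ are the diversities of orders 2 and 0 for
the kernel $K$.
\bibitem{Widom} B. Widom, J. Chem. Phys. {\bf 39}, 2808 (1963).
\bibitem{BN} O. Barndorff-Nielsen, {\em Information and Exponential
Families in Statistical Theory} (Wiley, Chichester, 1978).
\bibitem{Bertsimas} D. Bertsimas, C. Teo, and R. Vohra, Oper. Res. Lett.
{\bf 24}, 105 (1999).
\bibitem{Penrose} J. Groeneveld, Phys. Lett. {\bf 3}, 50 (1962);
O. Penrose, in {\em Statistical Mechanics: Foundations and
Applications}, edited by T. A. Bak (Benjamin, New York, 1967).
\bibitem{Enskog} H. van Beijeren and M. H. Ernst, Physica {\bf 68}, 437
(1973); P. Maynar, M. I. Garc\'ia de Soria, and J. J. Brey,
arXiv:1801.08082.
\bibitem{KLO} T. Komorowski, C. Landim, and S. Olla, {\em Fluctuations
in Markov Processes} (Springer, Berlin, 2012).
\bibitem{Resibois} P. R\'esibois, Physica A {\bf 90}, 273 (1978).
\bibitem{Chayes} J. T. Chayes and L. Chayes, J. Stat. Phys. {\bf 36},
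471 (1984).
\bibitem{Blichfeldt} H. F. Blichfeldt, Math. Ann. {\bf 101}, 605 (1929).
\end{thebibliography}
\end{document}
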